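\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\KRu}{\mathrm{KRu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A partition of unity view of Kantorovich-Rubinstein compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the compactness theorem on which Bartolucci, Carioni, Iglesias, Korolev, Naldi and Vigogna base their theory of infinitely wide shallow neural networks. It states that the signed measures with a given bound on the total variation and on a moment of order $p>1$ form a compact set in the unbalanced Kantorovich-Rubinstein norm. A single explicit partition of unity, which becomes coarser as the moment weight grows, exhibits this set as a continuous image of a weak$^*$ compact ball. The proof needs no tightness, truncation or subsequences, and it uses neither the Arzel\`a-Ascoli theorem nor the known case of compact parameter spaces. We also determine all continuous weights for which compactness holds, and we derive the accompanying representer theorem without transport plans or extremal points.
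\end{abstract}

\tableofcontents

\section{Introduction}

A shallow neural network of arbitrary width can be described by a signed measure on its parameter space, and in this description training is a convex problem \cite{Bach,BDRV}. The price is that the problem is infinite-dimensional. To show that it has solutions, or that solutions converge as more data are collected, one needs a source of compactness.

For Lipschitz activations, Bartolucci, Carioni, Iglesias, Korolev, Naldi and Vigogna \cite{BCIKNV} proposed to work with the unbalanced Kantorovich-Rubinstein norm $\norm{\cdot}_\KRu$. Their central result \cite[Thm.~3.7]{BCIKNV} is that, on a possibly unbounded parameter space $Z$ with base point $e$, the set
\begin{equation}\label{eq:ball}
B^p=\Big\{\mu\in\M(Z):\int_Z\big(1+d(z,e)^p\big)\dd|\mu|(z)\le1\Big\}
\end{equation}
is compact in this norm whenever $p>1$. Their existence theorem, their representer theorem for $p>1$ and their large data limit all depend on it.

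When $Z$ is compact the result is classical \cite[Thm.~VIII.4.3]{KA}; see also \cite{CMNI} for vector measures. For unbounded $Z$, the proof in \cite{BCIKNV} first finds a narrow limit by tail estimates and Prokhorov's theorem, and controls its moment by two semicontinuity lemmas. It then passes to Lipschitz test functions by Tietze extension, and finally builds a finite net by discretizing both positions and masses. The shortest earlier route we know of is due to Afonin and Bogachev \cite[Thm.~2.1, Props.~2.4 and~2.5]{AB}, whose criterion holds on general completely regular spaces and implies that $B^p$ is relatively compact. It combines Prokhorov's theorem for the measures, the Arzel\`a-Ascoli theorem for the test functions, a truncation of the test functions, and an estimate for the moment of the limit. Both arguments treat a compact part of $Z$ and the tail by separate integral estimates.

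In this paper we replace these steps by one pointwise inequality. We allow the mass at $z$ to be moved a distance of up to $\eps(1+d(z,e)^p)$, which costs at most $\eps$ for every measure in $B^p$. Since $p>1$, all distant mass may then be moved to $e$, so finitely many destinations serve the whole of $Z$. If the mass is shared among them by a continuous partition of unity, the resulting operator is weak$^*$ continuous, and the theorem follows at once. The formula for the partition is that of the Schauder projection from fixed point theory \cite{Schauder,LS}, and moving mass to a finite set already appears in \cite{KA,BCIKNV}. Our contribution is to let the radius of that projection vary with the weight and to prove continuity directly, so that total boundedness and closedness never have to be checked.

\medskip

\noindent\textbf{Outline of the main contributions.}
\begin{enumerate}
\item We prove \cite[Thm.~3.7]{BCIKNV} in full, using only the Riesz-Markov and Banach-Alaoglu theorems. The proof works whenever closed balls of $Z$ are compact, and shows at the same time that the weak$^*$ and norm topologies agree on $B^p$.
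\item We characterize the continuous weights that can replace $1+d(\cdot,e)^p$. This includes the necessity of $p>1$ on unbounded spaces.
\item We recover the existence and representer theorems \cite[Thms.~4.4 and~6.4]{BCIKNV}. For the latter, an explicit Lipschitz envelope takes the place of the analysis of extremal points.
\end{enumerate}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:setting} fixes the setting and states the classical facts we use. Section~\ref{sec:comp} proves the compactness theorem and its sharpness. Section~\ref{sec:min}, which is not needed for that proof, treats regularized minimization problems. No result of \cite{BCIKNV} is used in any of our arguments.

\section{Kantorovich-Rubinstein norms and weighted measures}\label{sec:setting}

\subsection{The unbalanced Kantorovich-Rubinstein norm}

Throughout, $(Z,d)$ is a metric space with base point $e$ in which \emph{closed balls are compact}. The spaces considered in \cite{BCIKNV} are complete, separable, locally compact and geodesic. They are all covered, because closed balls in a complete locally compact length space are compact by the Hopf-Rinow theorem \cite[Thm.~2.5.28]{BBI}.

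We write $\M(Z)$ for the finite signed Borel measures on $Z$, and $\M_q(Z)$ for those with $\int d(z,e)^q\dd|\mu|(z)<\infty$. With $L(f)$ denoting the Lipschitz constant of $f\colon Z\to\R$, the space $\KRu(Z)$ is the completion of $\M_1(Z)$ in the norm
\begin{equation}\label{eq:norm}
\norm{\mu}_\KRu=|\mu(Z)|+\sup\Big\{\int_Z f\dd\mu: f(e)=0,\ L(f)\le1\Big\}.
\end{equation}

\subsection{The weak\texorpdfstring{$^*$}{*} topology of the moment ball}\label{sec:weak}

Fix $p>1$ and set
\[
\omega(z)=1+d(z,e)^p,\qquad \norm{\mu}_\omega=\int_Z\omega\dd|\mu|,
\]
so that $B^p=\{\mu\in\M(Z):\norm{\mu}_\omega\le1\}$. The weight $\omega\ge1$ is continuous and satisfies
\begin{equation}\label{eq:growth}
\frac{d(z,e)}{\omega(z)}\longrightarrow0\qquad\text{as } d(z,e)\to\infty.
\end{equation}
Hence $d(\cdot,e)/\omega$ is bounded, which gives $B^p\subset\M_1(Z)$. Also $1/\omega$ belongs to the space $C_0(Z)$ of continuous functions vanishing at infinity.

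By the Riesz-Markov theorem, $\M(Z)$ with the total variation norm is the dual of $C_0(Z)$ \cite[Thms.~2.18 and~6.19]{RudinRCA}. By the Banach-Alaoglu theorem, its closed unit ball is weak$^*$ compact \cite[Thm.~3.15]{RudinFA}. The map $\mu\mapsto\omega\mu$ is a bijection from $B^p$ onto this ball, and we use it to carry the weak$^*$ topology over to $B^p$, as in \cite[Sec.~5]{BCIKNV}. Then:
\begin{itemize}
\item[(W1)] $B^p$ is weak$^*$ compact.
\item[(W2)] If $\psi\colon Z\to\R$ is bounded and continuous, then $\mu\mapsto\int\psi\dd\mu=\int(\psi/\omega)\dd(\omega\mu)$ is weak$^*$ continuous on $B^p$, because $\psi/\omega\in C_0(Z)$.
\end{itemize}

\section{Compactness in \texorpdfstring{$\KRu$}{KRu}-norm by a partition of unity}\label{sec:comp}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
For every $p>1$, the set $B^p$ in \eqref{eq:ball} is compact in $\KRu(Z)$. Moreover, its weak$^*$ and $\KRu$ topologies coincide.
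\end{theorem}

\begin{proof}
Fix $\eps>0$, and for $x\in Z$ consider the continuous function
\[
h_x(z)=\max\{\eps\,\omega(z)-d(z,x),\,0\}.
\]
By \eqref{eq:growth}, $h_e>0$ outside some closed ball. This ball is compact and $h_x(x)>0$ for all $x$, so finitely many of the open sets $\{h_x>0\}$ cover it. Thus there are points $x_1=e,x_2,\dots,x_m$ with $\sum_k h_{x_k}>0$ on all of $Z$. Define
\begin{equation}\label{eq:P}
\psi_j=\frac{h_{x_j}}{\sum_k h_{x_k}},\qquad
P_\eps\mu=\sum_{j=1}^m\Big(\int_Z\psi_j\dd\mu\Big)\delta_{x_j}.
\end{equation}
The $\psi_j$ are continuous, nonnegative and sum to $1$, and $\psi_j(z)=0$ unless $d(z,x_j)<\eps\,\omega(z)$. Therefore every Lipschitz function $f$ satisfies
\begin{equation}\label{eq:pointwise}
\Big|f(z)-\sum_j\psi_j(z)f(x_j)\Big|\le L(f)\sum_j\psi_j(z)\,d(z,x_j)\le L(f)\,\eps\,\omega(z)\qquad\text{for all }z\in Z.
\end{equation}
Since $P_\eps\mu(Z)=\mu(Z)$ and $\int f\dd P_\eps\mu=\int\sum_j\psi_jf(x_j)\dd\mu$, integrating \eqref{eq:pointwise} against $|\mu|$ gives
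\begin{equation}\label{eq:approx}
\norm{\mu-P_\eps\mu}_\KRu\le\eps\qquad\text{for all }\mu\in B^p.
\end{equation}
By (W2), each map $P_\eps\colon(B^p,\text{weak}^*)\to\KRu(Z)$ is continuous. By \eqref{eq:approx}, the inclusion of $B^p$ into $\KRu(Z)$ is their uniform limit, so it is continuous too. By (W1), its image $B^p$ is compact, and being a continuous injection of a compact space into a metric space, it is a homeomorphism onto this image.
\end{proof}

\begin{remark}
One can also shorten the argument of \cite{AB} in the present setting, by using (W1) in place of Prokhorov's theorem and applying the Arzel\`a-Ascoli theorem to the functions $f/\omega$. That variant still needs two compactness theorems, one for the measures and one for the test functions. The proof above needs only the first, because the approximation \eqref{eq:pointwise} is given by a formula. It also reverses the order of \cite{BCIKNV}, where the agreement of the two topologies is recorded in Section~5, after compactness has been established by other means.
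\end{remark}

\paragraph{Lack of compactness for weights that are not superlinear}
The growth condition \eqref{eq:growth} is exactly what compactness requires. The sequence used below is the one from \cite[Sec.~4.2]{BCIKNV}, written for a general weight.

\begin{proposition}\label{prop:sharp}
Let $\omega\colon Z\to[1,\infty)$ be any continuous function. The set $\{\mu\in\M_1(Z):\int\omega\dd|\mu|\le1\}$ is compact in $\KRu(Z)$ if and only if \eqref{eq:growth} holds, this condition being vacuous for bounded $Z$. In particular, if $Z$ is unbounded, the weight $1+d(\cdot,e)^q$ with $q>0$ gives compactness precisely when $q>1$.
\end{proposition}

\begin{proof}
If \eqref{eq:growth} holds, Section~\ref{sec:weak} and the proof of Theorem~\ref{thm:main} apply word for word. If it fails, there are $\eta>0$ and points $z_n$ whose distances $r_n=d(z_n,e)$ satisfy $r_n\ge\eta\,\omega(z_n)$ and $r_{n+1}\ge2r_n$. The measures $\mu_n=\delta_{z_n}/\omega(z_n)$ belong to the set. For $n>k$, testing with $f=\max\{d(\cdot,e)-r_k,0\}$ in \eqref{eq:norm} gives
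\[
\norm{\mu_n-\mu_k}_\KRu\ge\frac{r_n-r_k}{\omega(z_n)}\ge\frac\eta2,
\]
so no subsequence converges.
\end{proof}

\section{Minimizers of \texorpdfstring{$\KRu$}{KRu}-regularized problems}\label{sec:min}

We return to $\omega=1+d(\cdot,e)^p$ with $p>1$, and put $\norm{\mu}_\omega=+\infty$ for $\mu\in\KRu(Z)\setminus\M_p(Z)$. For $\alpha\ge0$ and $\beta>0$, consider
\begin{equation}\label{eq:problem}
\inf_{\mu\in\KRu(Z)}F(\calA\mu)+G(\mu),\qquad G(\mu)=\alpha\norm{\mu}_\KRu+\beta\norm{\mu}_\omega.
\end{equation}
Here $\calA$ is a bounded linear operator from $\KRu(Z)$ to a Hilbert space $H$, and $F\colon H\to(-\infty,+\infty]$ is lower semicontinuous and bounded below. This includes the proper, convex, coercive and lower semicontinuous functionals of \cite{BCIKNV}. In empirical risk minimization, $H=\R^N$ and $\calA\mu$ lists the outputs of the network at $N$ data points.

\subsection{Existence of minimizers}

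\begin{theorem}\label{thm:existence}
Problem \eqref{eq:problem} has a minimizer in $\M_p(Z)$.
\end{theorem}

\begin{proof}
The nonempty sublevel sets of $\norm{\cdot}_\omega$ are multiples of $B^p$, hence compact by Theorem~\ref{thm:main}. So the objective is lower semicontinuous. As $F$ is bounded below, each sublevel set of the objective lies in a multiple of $B^p$, and is therefore compact. It follows that a finite infimum is attained in $\M_p(Z)$. If the infimum is $+\infty$, take $\mu=0$.
\end{proof}

\subsection{A representer theorem without extremal points}

In \cite{BCIKNV}, sparse minimizers are obtained from the abstract theorem of \cite{BC}, after the extremal points of $\{G\le1\}$ have been described using optimal transport plans, following \cite{CIW}. We work on the side of the test functions instead. The scheme of separation followed by Carath\'eodory's reduction is familiar from $\ell^1$ and atomic norm regularization \cite{RSSZ,CRPW}. The only point specific to $G$ is the next lemma, whose proof is a variant of McShane's extension formula \cite{McShane}. Set
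\[
c(x)=\alpha\big(1+d(x,e)\big)+\beta\omega(x),\qquad
c(x,y)=\alpha\,d(x,y)+\beta\omega(x)+\beta\omega(y).
\]
By \eqref{eq:norm}, we have $G(\pm\delta_x)\le c(x)$ and $G(\delta_x-\delta_y)\le c(x,y)$.

\begin{lemma}\label{lem:split}
Let $f\colon Z\to\R$ be continuous, with $|f(x)|\le c(x)$ and $f(x)-f(y)\le c(x,y)$ for all $x,y\in Z$. Then $\int f\dd\mu\le G(\mu)$ for all $\mu\in\M_p(Z)$.
\end{lemma}

\begin{proof}
Define
\[
g(x)=\min\Big\{\alpha\big(1+d(x,e)\big),\ \inf_{y\in Z}\big[f(y)+\beta\omega(y)+\alpha\,d(x,y)\big]\Big\}.
\]
The hypotheses give $g\ge f-\beta\omega$, and the choice $y=x$ gives $g\le f+\beta\omega$. Being a finite infimum of $\alpha$-Lipschitz functions, $g$ is $\alpha$-Lipschitz. Moreover $g(e)\le\alpha$, and $f(y)\ge-c(y)$ implies $g(e)\ge-\alpha$. Consequently
\[
\int f\dd\mu=g(e)\mu(Z)+\int\big(g-g(e)\big)\dd\mu+\int(f-g)\dd\mu\le\alpha\norm{\mu}_\KRu+\beta\norm{\mu}_\omega.\qedhere
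\]
\end{proof}

\begin{theorem}\label{thm:rep}
If $H=\R^N$, then \eqref{eq:problem} has a minimizer $\mu_{\min}$ that is a linear combination of at most $N$ measures, each of the form $\delta_x$ or $\delta_x-\delta_y$. In particular, for some $c_i\in\R$ and $z_i,w_i\in Z$,
\begin{equation}\label{eq:rep}
\mu_{\min}=\sum_{i=1}^Nc_i(\delta_{z_i}-\delta_{w_i})+\mu_{\min}(Z)\,\delta_e.
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu\in\M_p(Z)$ be a minimizer, which we may assume to be nonzero. The map $\varphi(z)=\calA\delta_z$ is Lipschitz, since $\norm{\delta_x-\delta_y}_\KRu\le d(x,y)$. By \eqref{eq:P} we have $\calA P_\eps\mu=\int\sum_j\psi_j\varphi(x_j)\dd\mu$. Letting $\eps\to0$, with \eqref{eq:approx} applied to $\mu/\norm{\mu}_\omega$ and \eqref{eq:pointwise} to each component of $\varphi$, we get $\calA\mu=\int\varphi\dd\mu$.

Consider the set
\[
D=\Big\{\pm\frac{\delta_x}{c(x)}:x\in Z\Big\}\cup\Big\{\frac{\delta_x-\delta_y}{c(x,y)}:x,y\in Z\Big\},
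\]
which contains $0$ and on which $G\le1$. By \eqref{eq:growth} and $\beta>0$, the continuous maps $\varphi(x)/c(x)$ on $Z$ and $(\varphi(x)-\varphi(y))/c(x,y)$ on $Z\times Z$ vanish at infinity. Hence $\calA D\subset\R^N$ is compact, and so is its convex hull $C$.

We claim that $\calA\mu/G(\mu)\in C$. Otherwise, since $0\in C$, separation yields $\xi\in\R^N$ with $\langle\xi,\cdot\rangle\le1$ on $C$ and $\langle\xi,\calA\mu\rangle>G(\mu)$. The first inequality says that $f=\langle\xi,\varphi\rangle$ satisfies the hypotheses of Lemma~\ref{lem:split}, and the second contradicts its conclusion.

We can therefore write
\[
\calA\mu=\sum_{i=1}^kt_i\,\calA\nu_i,\qquad\nu_i\in D,\quad t_i>0,\quad\sum_{i=1}^kt_i\le G(\mu),
\]
and we take $k\ge0$ as small as possible. If $k>N$, there is a nontrivial relation $\sum_is_i\calA\nu_i=0$. After a change of sign, $\sum_is_i\ge0$, so some $s_i$ is positive. Replacing $t_i$ by $t_i-\tau s_i$, where $\tau=\min\{t_i/s_i:s_i>0\}$, then gives a shorter representation of the same kind. Thus $k\le N$.

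The measure $\mu_{\min}=\sum_it_i\nu_i$ satisfies $\calA\mu_{\min}=\calA\mu$ and $G(\mu_{\min})\le\sum_it_i\le G(\mu)$, so it is a minimizer. Writing each Dirac mass as $\delta_x=(\delta_x-\delta_e)+\delta_e$ gives \eqref{eq:rep}, in which the coefficient of the last term is identified by taking total masses.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K.~A. Afonin and V.~I. Bogachev. Kantorovich type topologies on spaces of measures and convergence of barycenters. arXiv:2208.02346, 2022.

\bibitem{Bach} F.~Bach. Breaking the curse of dimensionality with convex neural networks. \emph{J. Mach. Learn. Res.} 18(19):1--53, 2017.

\bibitem{BCIKNV} F.~Bartolucci, M.~Carioni, J.~A. Iglesias, Y.~Korolev, E.~Naldi and S.~Vigogna. A Lipschitz spaces view of infinitely wide shallow neural networks. arXiv:2410.14591, 2024.

\bibitem{BDRV} F.~Bartolucci, E.~De~Vito, L.~Rosasco and S.~Vigogna. Understanding neural networks with reproducing kernel Banach spaces. \emph{Appl. Comput. Harmon. Anal.} 62:194--236, 2023.

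\bibitem{BC} K.~Bredies and M.~Carioni. Sparsity of solutions for variational inverse problems with finite-dimensional data. \emph{Calc. Var. Partial Differential Equations} 59:14, 2020.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov. \emph{A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem{CIW} M.~Carioni, J.~A. Iglesias and D.~Walter. Extremal points and sparse optimization for generalized Kantorovich-Rubinstein norms. arXiv:2209.09167, 2022.

\bibitem{CRPW} V.~Chandrasekaran, B.~Recht, P.~A. Parrilo and A.~S. Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.} 12:805--849, 2012.

\bibitem{CMNI} I.~Chi\c{t}escu, R.~Miculescu, L.~Ni\c{t}\u{a} and L.~Ioana. Monge-Kantorovich norms on spaces of vector measures. arXiv:1404.4980, 2014.

\bibitem{KA} L.~V. Kantorovich and G.~P. Akilov. \emph{Functional Analysis}, 2nd ed. Pergamon Press, 1982.

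\bibitem{LS} J.~Leray and J.~Schauder. Topologie et \'equations fonctionnelles. \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 51:45--78, 1934.

\bibitem{McShane} E.~J. McShane. Extension of range of functions. \emph{Bull. Amer. Math. Soc.} 40:837--842, 1934.

\bibitem{RSSZ} S.~Rosset, G.~Swirszcz, N.~Srebro and J.~Zhu. $\ell_1$ regularization in infinite dimensional feature spaces. \emph{Learning Theory (COLT 2007)}, 544--558. Springer, 2007.

\bibitem{RudinRCA} W.~Rudin. \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill, 1987.

\bibitem{RudinFA} W.~Rudin. \emph{Functional Analysis}, 2nd ed. McGraw-Hill, 1991.

\bibitem{Schauder} J.~Schauder. Der Fixpunktsatz in Funktionalr\"aumen. \emph{Studia Math.} 2:171--180, 1930.

\end{thebibliography}

\end{document}
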